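\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Rm}{Rm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[The geometric Whitney problem with linear error]{Fitting a Riemannian manifold to a metric space with linear error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the geometric Whitney problem of approximating a finite metric space $X$ by a Riemannian manifold with prescribed bounds on its geometry. If $X$ lies within Gromov--Hausdorff distance $\delta$ of such a manifold, the known construction returns a manifold within distance $O(\delta^{2/3})$ of $X$, and it multiplies the curvature bound by a constant. We give an algorithm that returns a manifold within distance $O(\delta)$ and preserves any bounded convex curvature condition up to an error that tends to zero with $\delta$. In each fixed dimension it runs in polynomial time. No assumption on $X$ is needed: the algorithm either constructs the manifold or determines that there is none within distance $\delta$. We also show that the error $\delta^{2/3}$ is optimal for the local flatness criterion of Fefferman, Ivanov, Kurylev, Lassas and Narayanan, which answers a question of these authors up to constant factors.
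\end{abstract}

\maketitle

\noindent{\bf Keywords:} Geometric Whitney problem, Gromov--Hausdorff distance, curvature bounds, convex optimization.

\section{Introduction}

Let $X$ be a finite metric space. Suppose that we are given a dimension $n$, bounds for the curvature and the injectivity radius, and a tolerance $\delta$. The geometric Whitney problem, posed in \cite{FIKLN}, asks whether some $n$-dimensional Riemannian manifold obeying these bounds approximates $X$ within the tolerance, and how such a manifold can be constructed.

For functions, the corresponding problem was solved by Fefferman and Klartag \cite{FK}. If some function of $C^m$ norm one fits the data with error $\delta$, their algorithm finds a function of norm $O(1)$ that fits with error $O(\delta)$. For manifolds, the solution in \cite{FIKLN} loses a power of $\delta$. It glues together Euclidean balls of radius about $\delta^{1/3}$ with an error of order $\delta$ in each, and along a geodesic of unit length these errors add up to $\delta^{2/3}$. It also gives no information on the sign or the pinching of the curvature. In this paper we address both losses.

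\subsection{The main results}

Let $n\ge2$ and $\Lambda,i_0>0$, and put $\rho=\min(i_0,1/\Lambda)$.

\begin{definition}
A \emph{curvature condition} is a non-empty, closed, convex, $O(n)$-invariant set $\K$ of algebraic curvature tensors on $\R^n$ whose sectional curvatures lie in $[-\Lambda^2,\Lambda^2]$. For a Riemannian metric $g$, we denote by $\dist(\Rm_g,\K)$ the supremum, over all points and orthonormal frames, of the Euclidean distance from the curvature tensor to $\K$. The class $\M(\K,i_0)$ consists of the closed connected Riemannian $n$-manifolds with $\dist(\Rm_g,\K)=0$ and injectivity radius at least $i_0$.
\end{definition}

The basic examples are $|\Sec|\le\Lambda^2$ and $k_1\le\Sec\le k_2$. One may add bounds on the Ricci curvature, the scalar curvature or the curvature operator, or the Einstein equation.

As in \cite{FK}, we count operations with real numbers. An arithmetic operation, a comparison and an evaluation of an elementary function each count as one operation. So does the nearest point projection to $\K$, which takes place in a space of fixed dimension. To construct a manifold means to give finitely many parametrizations covering a submanifold of a Euclidean space, and a formula for the metric tensor in terms of them.

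\begin{theorem}\label{thm:main}
There are $c_0,C_0>0$, depending only on $n$, and an algorithm with the following property. Its input consists of $\K,\Lambda,i_0$, a number $0<\delta\le c_0\rho$, and a metric space $X$ with $N$ points. After at most $C_0N^{C_0}$ operations it either reports, correctly, that
\[
d_{GH}(X,M)\ge\delta\quad\text{for all }M\in\M(\K,i_0),
\]
or constructs a smooth closed connected Riemannian $n$-manifold $(M^*,g^*)$ and a map $f:X\to M^*$ such that the following holds with $\tau=(\delta/\rho)^{2/3}$.
\begin{enumerate}
\item The set $f(X)$ is $C_0\delta$-dense in $M^*$, and
\[
|d_{g^*}(f(x),f(y))-d_X(x,y)|\le C_0\delta\,(1+d_X(x,y)/\rho),\qquad x,y\in X.
\]
In particular, $d_{GH}(X,M^*)\le 2C_0\delta\,(1+\diam(X)/\rho)$.
\item $\dist(\Rm_{g^*},\K)\le C_0\tau\rho^{-2}$.
\item $\inj(M^*)\ge(1-C_0\tau)\min(i_0,\pi/\Lambda)$.
\end{enumerate}
\end{theorem}

Our second result shows that the criterion used in \cite{FIKLN} cannot give this accuracy. A metric space is \emph{$\delta$-close to $\R^n$ at scale $r$} if each of its balls of radius $r$ is at pointed Gromov--Hausdorff distance less than $\delta$ from the Euclidean ball of radius $r$. It is \emph{$\delta$-intrinsic} if any two points are joined by a chain with steps less than $\delta$, along which the triangle inequality is an equality up to an error less than $\delta$. Length spaces have this property.

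Given $K,i_0,D,\delta$, let $\mathcal X$ be the class of $\delta$-intrinsic spaces of diameter at most $D$ that are $\delta$-close to $\R^n$ at scale $(\delta/K)^{1/3}$ and $Ki_0^3$-close to $\R^n$ at scale $i_0$. For small $Ki_0^2$ and $\delta<Ki_0^3$, the following two statements are proved in \cite[Corollary 1.5]{FIKLN}.
\begin{itemize}
\item Every space within $\e_1=\delta/6$ of a manifold with $|\Sec|\le K/2$, $\inj\ge 2i_0$ and $\diam\le D-\delta$ belongs to $\mathcal X$.
\item Every space in $\mathcal X$ is within $\e_2=C(n)DK^{1/3}\delta^{2/3}$ of a manifold with $|\Sec|\le C(n)K$, $\inj\ge i_0/2$ and $\diam\le D$.
\end{itemize}
The optimal values of $\e_1$ and $\e_2$ are left there as an open question. One has $\e_1\le\delta$, since a maximal $\delta$-separated subset of a manifold is not $\delta$-intrinsic. For $\e_2$ we prove the following.

\begin{theorem}\label{thm:lower}
There is $c=c(n)>0$ with the following property. Let $K,K',i_0,i'>0$ and $D\ge3\sqrt n\,i_0$. For all sufficiently small $\delta$ there is a compact length space $X\in\mathcal X$ such that every closed $n$-manifold $M$ with $|\Sec_M|\le K'$ and $\inj(M)\ge i'$ satisfies
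\[
d_{GH}(X,M)\ge c\,L\,K^{1/3}\delta^{2/3}.
\]
Here $L=D$ if $n\ge3$, and $L=\min(i_0,i',(K')^{-1/2})$ if $n=2$.
\end{theorem}

Thus the exponent $2/3$ in $\e_2$ is optimal in every dimension. For $n\ge3$ and small $\delta$, the whole expression is optimal up to a factor depending on $n$.

\begin{remark}
The exponent $C_0$ in the running time has not been optimized. We do not know whether the factor $1+\diam(X)/\rho$ in Theorem \ref{thm:main} can be removed, or whether $M^*$ can be taken exactly in $\M(\K,i_0)$.
\end{remark}

\subsection{Idea of the proof and the two length scales}

Choose units in which the curvature is bounded by a small constant $\kappa$ and the injectivity radius is large. Put $r=\delta^{1/3}$.

First we use the distances of order $r$. Differences of squared distances give approximate coordinates, and from these we build a smooth manifold $M^*$ with charts of size $r$. In these charts the unknown metric satisfies
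\[
|g-I|\le Cr^2,\qquad|\partial g|\le Cr.
\]
For all metrics obeying these bounds, the curvature tensor is a linear expression in $\partial^2g$ up to an error $O(r^2)$. Hence the curvature condition defines a convex set of metrics, which we call admissible.

Second we use the distances of order one to select an admissible metric. The distance $d_h$ is a non-linear function of the metric $h$. Its linearization at $g$ is
\[
\ell_\gamma(h)=\frac12\int\big(1+h(\dot\gamma,\dot\gamma)\big)\,dt,
\]
where $\gamma$ is the unit speed $g$-geodesic joining the two points. Let $\Delta(g,h)$ be the largest difference of $d_g$ and $d_h$ on pairs of points at distance at most one. Our main estimate, Proposition \ref{prop:key}, says that for admissible $g$ and $h$,
\begin{equation}\label{eq:idea}
0\le\ell_\gamma(h)-d_h\le C(\kappa+r)\Delta(g,h)+Cr^4 .
\end{equation}
So the linearization error is a small fraction of the change in the distances. It follows that solving the linearized problem over the admissible set divides the current error by three, up to $O(\delta)$. After $\log(1/\delta)$ convex problems the error is $O(\delta)$.

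\subsection{Earlier results}

The closest earlier work is \cite{FIKLN}, described above. Fefferman, Ivanov, Lassas and Narayanan \cite[Appendix A]{FILN} obtained the same accuracy $\delta^{2/3}$ from a net of spacing about $\delta^{1/3}$. We use two devices from their proof: the computation of coordinates from approximate scalar products, and the interpolation of squared distances by convex combinations. Section \ref{sec:manifold} is a version of the Whitney embedding and the successive projections of \cite{FIKLN}. We give it in full because we need a $C^1$ comparison with the unknown metric. That comparison rests on the almost linear coordinates of Jost and Karcher \cite{JK}.

Inequalities of the type \eqref{eq:idea} are known in the theory of ill-posed problems as tangential cone conditions, see \cite{HNS}. Their use in proving convergence of iterative methods is standard. What we prove here is that such an inequality holds for Riemannian distances under a curvature bound, without bounds on the derivatives of the curvature.

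The recovery of distances from random noisy measurements is studied in \cite{FILN,FMR,HJM}. These papers rely on \cite{FIKLN} and its variants, if at all, for the passage from the recovered distances to a manifold.

\subsection{Applications}

\emph{A. Curvature conditions.} Suppose that $X$ is $\delta$-close to a manifold with $k_1\le\Sec\le k_2$. Then $M^*$ satisfies the same bounds up to $O(\delta^{2/3})$. In particular, positive curvature, negative curvature and strict pinching are inherited by $M^*$ when $\delta$ is small.

\emph{B. Noisy distances.} Theorem \ref{thm:sparse} below turns estimates of distances with uniform error $\delta$ into a manifold with Gromov--Hausdorff error $O(\delta)$, provided the sample is $\sqrt{\delta\rho}$-dense. For example, in the dense model with known link function, Huang, Jiradilok and Mossel \cite[Theorem 1.1]{HJM} estimate the distances of $N$ random points with error $N^{-2/(n+5)}$, up to logarithms. With high probability their sample has spacing $O((N^{-1}\log N)^{1/n})$, which is sufficient. We therefore obtain in polynomial time a smooth manifold with that same error, instead of its power $2/3$.

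\subsection{Notations}

The letters $C,c$ and the constants in $O(\cdot)$ depend only on $n$. We write $B(p,R)$ for a ball in a manifold and $B^n(R)$ for the ball in $\R^n$ centered at the origin. On a Riemannian manifold, $C^k$ norms are defined by covariant derivatives.

If $|\Sec|\le K$ and $t=d(p,q)<\min(\inj,K^{-1/2})$, the Hessian comparison theorem \cite{Pe} gives, in the operator norm at $q$,
\begin{equation}\label{eq:hess}
\big|\nabla^2\big(\tfrac12d(p,\cdot)^2\big)-g\big|\le Kt^2 .
\end{equation}
We also use two results from \cite{FIKLN}.

\begin{proposition}\label{prop:quoted}
(a) \cite[Proposition 1.9]{FIKLN} If two complete $n$-manifolds $M,M'$ with $|\Sec|\le K$ are $(1+\e)$-bi-Lipschitz equivalent, then
\[
\inj(M')\ge(1-C\e)\min\big(\inj(M),\pi/\sqrt K\big).
\]

(b) \cite[Theorem 1, applied componentwise as in Remark 1.4]{FIKLN} Let $X$ be $\e$-close to $\R^n$ at scale $R$, where $\e<cR$. Then there are a complete, possibly disconnected, $n$-manifold $M$ with $|\Sec_M|\le C\e R^{-3}$ and $\inj(M)\ge R/2$, and a map $\iota:X\to M$ with $C\e$-dense image, such that $|d_M(\iota x,\iota y)-d_X(x,y)|\le C\e$ whenever one of the two distances is less than $R$.
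\end{proposition}

\section{Reformulation of the main result for sparse samples}\label{sec:sparse}

We will deduce Theorem \ref{thm:main} from the following result. Here the data are assumed to come from a manifold, but the sample may be much sparser than the error.

\begin{theorem}\label{thm:sparse}
Let $(M,g_M)\in\M(\K,i_0)$ and $0<\delta\le c\rho$. Let $X$ be a set with $N$ elements, and let $\iota:X\to M$ have $\sqrt{\delta\rho}$-dense image. Let $\tilde d$ be a symmetric function on $X\times X$, vanishing on the diagonal, such that
\[
|\tilde d(x,y)-\min(d_M(\iota x,\iota y),\rho)|\le\delta,\qquad x,y\in X.
\]
From $\tilde d,\delta,\rho$ and $\K$ one can construct, in at most $CN^C$ operations, a manifold $(M^*,g^*)$ and a map $f:X\to M^*$ with the following properties. Claims (2) and (3) of Theorem \ref{thm:main} hold, and there is a $(1+C\tau)$-bi-Lipschitz diffeomorphism $\Phi:M\to M^*$ such that
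\begin{equation}\label{eq:goal}
|d_{g^*}(\Phi p,\Phi q)-d_M(p,q)|\le C\delta\Big(1+\frac{d_M(p,q)}\rho\Big),\qquad
d_{g^*}(f(x),\Phi\iota x)\le C\delta
\end{equation}
for all $p,q\in M$ and $x\in X$.
\end{theorem}

\subsection{Normalization and smoothing}

Let $0<\kappa\le10^{-3}$. It will be fixed in \eqref{eq:kappa}, depending only on $n$. The constants that appear before that point do not depend on $\kappa$. We rescale all lengths so that $\rho=\kappa^{-1/2}$. Then
\[
\Lambda^2\le\kappa,\qquad i_0\ge\rho\ge30.
\]
We put $r=\delta^{1/3}$ and assume throughout that $\delta$ is small in terms of $n$ and $\kappa$.

The next lemma is a standard use of the Ricci flow; for sectional curvature see \cite{Ka}. It enters only the analysis of the algorithm.

\begin{lemma}\label{lem:ricci}
There is a metric $g'$ on $M$ with $\inj(g')\ge20$ and
\[
e^{-C\delta}g_M\le g'\le e^{C\delta}g_M,\qquad\dist(\Rm_{g'},\K)\le C\delta,\qquad|\nabla^k\Rm_{g'}|\le C\delta^{-k/2}\quad(k\le3).
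\]
\end{lemma}

\begin{proof}
By \cite{Shi}, the Ricci flow $g_t$ starting from $g_M$ exists for $0\le t\le c$ and satisfies $|\nabla^k\Rm|\le Ct^{-k/2}$ for $0\le k\le3$. Let $g'=g_\delta$. The first and third estimates follow.

In evolving orthonormal frames we have $\partial_t\Rm=\Delta\Rm+O(1)$, see \cite{Ha}. The number $\dist(\Rm_{g_t},\K)$ is the maximum of
\[
\langle\omega,\Rm\rangle-\max_{R\in\K}\langle\omega,R\rangle
\]
over points, frames and tensors $\omega$ with $|\omega|\le1$. At a maximum, extend the frame by parallel transport along geodesics. This shows that $\langle\omega,\Delta\Rm\rangle\le0$ there. Hence the maximum grows at a rate at most $C$, which gives the second estimate. The bound for the injectivity radius follows from Proposition \ref{prop:quoted}(a).
\end{proof}

\section{Construction of the manifold from short distances}\label{sec:manifold}

This section will be applied with $r$ as the unit of length. Let $0<\eta\le c$, let $X$ be a set with $N$ elements, and let $\hat d$ be a symmetric function on $X\times X$ that vanishes on the diagonal.

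\begin{definition}
An \emph{$\eta$-model} for $\hat d$ is a closed, possibly disconnected, $n$-manifold $(M,g)$ with $|\Sec|\le\eta$ and $\inj\ge200$, together with a map $\iota:X\to M$ with $\frac1{10n}$-dense image, such that
\[
|\hat d(x,y)-\min(d(\iota x,\iota y),100)|\le\eta,\qquad x,y\in X.
\]
\end{definition}

We assume that an $\eta$-model exists, and we write $x$ for $\iota x$ when no confusion can arise. Balls of radius at most $50$ in $M$ are convex.

\subsection{Almost linear coordinates}

Let $R\le40$. We call a smooth map $u:B(p,R)\to\R^n$ \emph{almost linear} if
\[
|u(p)|+|u^*I-g|+|\nabla^2u|\le C\eta,
\]
where $I$ is the Euclidean metric. Integration along geodesics gives
\[
|u(y)-u(y')|=(1+O(\eta))\,d(y,y').
\]
Thus $u$ is a diffeomorphism onto an open set lying between $B^n(R-C\eta)$ and $B^n(R+C\eta)$. Since $g^{ab}=\langle du^a,du^b\rangle$, the metric in the coordinates $u$ equals $I+O(\eta)$ in $C^1$.

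A \emph{frame} at $p\in X$ is a tuple $q_1,\dots,q_n\in X$ for which the matrix
\[
G_{ab}=\tfrac12\big(\hat d(p,q_a)^2+\hat d(p,q_b)^2-\hat d(q_a,q_b)^2\big)
\]
satisfies $\|G-I\|\le\frac12$. Let $G=SS^T$ be the Cholesky factorization. For $y\in B(p,40)$ define
\[
s_a(y)=\tfrac12\big(d(p,q_a)^2+d(p,y)^2-d(q_a,y)^2\big),\qquad\varphi(y)=S^{-1}(s_a(y))_{a=1}^n .
\]
Define $\hat\varphi:X\to\R^n$ by the same formulas with $\hat d$ in place of $d$. Note that $\hat\varphi(p)=0$ and $\hat\varphi(q_a)=S^Te_a$.

\begin{lemma}\label{lem:frame}
There is a frame at every $p\in X$. For every frame, $\varphi$ is almost linear on $B(p,40)$, and $|\hat\varphi(x)-\varphi(\iota x)|\le C\eta$ whenever $\iota x\in B(p,40)$.
\end{lemma}

\begin{proof}
Consider any $q_1,\dots,q_n\in X$ within distance $2$ of $p$, and let $v_a=\exp_p^{-1}q_a$. Then $s_a(p)=0$ and $\nabla s_a(p)=v_a$. By \eqref{eq:hess}, the leading terms in the Hessians of the two squared distances cancel, so $|\nabla^2s_a|\le C\eta$. Therefore
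\[
G_{ab}=s_a(q_b)+O(\eta)=\langle v_a,v_b\rangle+O(\eta).
\]
Choosing $q_a$ within $\frac1{10n}$ of $\exp_pe_a$, for an orthonormal basis $e_a$, we obtain a frame.

The points of any frame lie within distance $2$ of $p$, so the last formula shows that $d\varphi_p$ is within $C\eta$ of an isometry. The Hessian bound extends this to the whole ball. The estimate for $\hat\varphi$ follows from the definition of an $\eta$-model.
\end{proof}

\subsection{Gluing the charts}

\begin{proposition}\label{prop:atlas}
From $\hat d$ alone one can construct, in $CN^C$ operations, a closed submanifold $M^*$ of a Euclidean space, parametrizations $\psi_j:B^n(3)\to M^*$, $1\le j\le J\le N$, and a map $f:X\to M^*$ with the following properties.
\begin{enumerate}
\item[(a)] The sets $\psi_j(B^n(3/2))$ cover $M^*$, and each set $\psi_j(B^n(3))$ meets at most $C$ others. The derivatives of order at most $5$ of the maps $\psi_j$ and $\psi_i^{-1}\circ\psi_j$ are bounded by $C$.
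\item[(b)] For every $\eta$-model $(M,g,\iota)$ there is a diffeomorphism $\Phi:M\to M^*$ such that
\[
\|\psi_j^*\Phi_*g-I\|_{C^1}\le C\eta,\qquad d_{\Phi_*g}(f(x),\Phi\iota x)\le C\eta .
\]
\item[(c)] If also $|\nabla^k\Rm_g|\le B$ for $k\le3$, where $B\ge2$, then $\|\psi_j^*\Phi_*g\|_{C^3}\le B^C$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The construction.} Choose a maximal set $p_1,\dots,p_J\in X$ with $\hat d(p_i,p_j)\ge\frac12$ for $i\ne j$. Find a frame at each $p_j$ by exhaustive search, and denote the resulting maps by $\varphi_j$ and $\hat\varphi_j$. Write $i\sim j$ if $\hat d(p_i,p_j)\le20$. In this case let $T_{ij}$ be the affine map of $\R^n$ such that $T_{ij}\hat\varphi_j=\hat\varphi_i$ at $p_j$ and at the points of its frame.

Fix a smooth function $\chi:\R^n\to[0,1]$ that equals one on $B^n(6)$ and is supported in $B^n(7)$. Put $w(u)=\chi(u)(u,1)\in\R^{n+1}$. Let $E=(\R^{n+1})^J$, and denote the $j$-th block of $y\in E$ by $(z_j(y),t_j(y))\in\R^n\times\R$. Let $P_j:\R^n\to E$ be the map whose $i$-th block is $w\circ T_{ij}$ if $i\sim j$, and zero otherwise.

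Fix a smooth function $\lambda:\R^{n+1}\to[0,1]$ that equals one on $\{|z|\le4,\ |t-1|\le\frac1{20}\}$ and is supported in $\{|z|<5,\ |t-1|<\frac1{10}\}$. Define
\[
\Pi_j(y)=y+\lambda(z_j(y),t_j(y))\big(P_j(z_j(y))-y\big),\qquad
\psi_j=\Pi_J\circ\dots\circ\Pi_{j+1}\circ P_j .
\]
Let $M^*=\bigcup_j\psi_j(B^n(3))$. For $x\in X$ choose $j$ with $\hat d(x,p_j)<\frac12$, and put $f(x)=\psi_j(\hat\varphi_j(x))$.

\emph{Step 2: Comparison with a model.} The balls $B(p_j,1)$ cover $M$. By volume comparison, a ball of radius $50$ contains at most $C$ of the points $p_j$.

Let $i\sim j$, and let $T$ be the affine map for which $\varphi_i-T\varphi_j$ vanishes to first order at $p_j$. By Lemma \ref{lem:frame}, this difference is $O(\eta)$ in $C^2(B(p_j,10))$. Consequently $T-T_{ij}$ is $O(\eta)$ at the points $0,S^Te_1,\dots,S^Te_n$, where $S$ belongs to the frame at $p_j$. As $\|S^{-1}\|\le2$, all coefficients of $T-T_{ij}$ are $O(\eta)$. Hence $\varphi_i-T_{ij}\varphi_j=O(\eta)$ in $C^2(B(p_j,10))$.

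Let $P:M\to E$ have the blocks $w\circ\varphi_i$, extended by zero outside $B(p_i,8)$. If $i\not\sim j$, this ball does not meet $B(p_j,10)$. We conclude that
\begin{equation}\label{eq:P}
\|P\|_{C^2(M)}\le C,\qquad\|P-P_j\circ\varphi_j\|_{C^2(B(p_j,10))}\le C\eta .
\end{equation}

Put $\Phi_0=P$ and $\Phi_j=\Pi_j\circ\Phi_{j-1}$. We claim that
\begin{equation}\label{eq:Phi}
\|\Phi_j-P\|_{C^2(M)}\le C\eta\quad\text{for all }j.
\end{equation}
Fix $x\in M$, and let $e_j$ be the sum of the norms at $x$ of $\Phi_j-P$ and its first two derivatives. Assume that $e_{j-1}\le\frac1{100}$. If $x\notin B(p_j,8)$, then $|t_j(\Phi_{j-1}x)|\le\frac1{100}$. Thus $\Pi_j$ is the identity near $\Phi_{j-1}x$, and $e_j=e_{j-1}$.

On $B(p_j,8)$, the condition $\lambda(w\circ\varphi_j)\ne0$ forces $|\varphi_j|<5/0.9<6$, and then $z_j\circ P=\varphi_j$. So
\[
\Pi_j\circ P-P=\lambda(w\circ\varphi_j)\,(P_j\circ\varphi_j-P),
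\]
which is $O(\eta)$ in $C^2$ by \eqref{eq:P}. On the ball $|y|\le C$, the derivatives of $\Pi_j$ up to order $5$ are bounded independently of $J$. The chain rule now gives $e_j\le C(e_{j-1}+\eta)$ when $x\in B(p_j,8)$. This case occurs for at most $C$ values of $j$, so \eqref{eq:Phi} follows by induction.

\emph{Step 3: The diffeomorphism.} Let $\Phi=\Phi_J$. By \eqref{eq:Phi}, the map $z_j\circ\Phi$ is almost linear on $B(p_j,5)$, so $\Phi$ is an injective immersion on this ball. Suppose that $\Phi x=\Phi x'$ with $x\in B(p_j,1)$. Then $t_j(Px')\ge1-C\eta$ and $|z_j(Px')|\le1+C\eta$, so $x'\in B(p_j,2)$ and $x'=x$. Thus $\Phi$ is an embedding.

On $B(p_j,7/2)$, the map $u_j=z_j\circ\Phi_{j-1}$ equals $\varphi_j+O(\eta)$ in $C^2$, and the cut-off function in $\Pi_j$ equals one along $\Phi_{j-1}$. Therefore $\Phi_j=P_j\circ u_j$ and
\begin{equation}\label{eq:factor}
\Phi=\psi_j\circ u_j\quad\text{on }B(p_j,7/2).
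\end{equation}
As $u_j$ is almost linear, its image contains $B^n(3)$, and it maps $B(p_j,1)$ into $B^n(3/2)$. It follows that $M^*=\Phi(M)$, that $\psi_j=\Phi\circ u_j^{-1}$ is a parametrization on $B^n(3)$, and that the covering claims in (a) hold. Moreover, $\psi_j^*\Phi_*g$ is the metric $g$ in the coordinates $u_j$, and $\hat\varphi_j(x)=u_j(\iota x)+O(\eta)$. This proves (b).

Near any point of $B^n(3)$, all but $C$ of the factors in $\psi_j$ act as the identity. Hence the derivatives of $\psi_j$ are bounded. We also have
\begin{equation}\label{eq:inverse}
z_i\circ\psi_i=\mathrm{id}+O(\eta)\ \text{ in }C^1,\qquad\psi_i^{-1}=(z_i\circ\psi_i)^{-1}\circ z_i .
\end{equation}
This completes the proof of (a).

\emph{Step 4: Higher derivatives.} In normal coordinates on a ball of radius $50$, the derivatives of $g$ up to order $3$ are bounded by a polynomial in $B$. To see this, differentiate the Jacobi equation in a radially parallel frame. At each order the highest derivative solves the original linear equation, whose coefficients are $O(\eta)$, with a source that is polynomial in derivatives of $\Rm$ and in terms of lower order.

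Thus the squared distances that define $\varphi_i$ have $C^4$ norm at most $B^C$. Locally $u_j$ is obtained from at most $C$ of them by composition with maps that have bounded derivatives. So $\|u_j\|_{C^4}\le B^C$, and (c) follows from $g^{ab}=\langle du_j^a,du_j^b\rangle$.
\end{proof}

\section{Admissible metrics and their distance functions}

We return to the setting and the units of Section \ref{sec:sparse}. By Lemma \ref{lem:ricci}, the triple $(M,r^{-2}g',\iota)$ is a $2r^2$-model for $\hat d=\min(\tilde d/r,100)$. We apply Proposition \ref{prop:atlas} and rescale the charts so that they are defined on $B^n(3r)$. The metric $\bar g=\Phi_*g'$, which is unknown to the algorithm, then satisfies in every chart
\begin{equation}\label{eq:gbar}
|\bar g-I|\le Cr^2,\qquad|\partial\bar g|\le Cr,\qquad\|\bar g\|_{C^3}\le\delta^{-C}.
\end{equation}
In addition,
\begin{equation}\label{eq:f}
d_{\bar g}(f(x),\Phi\iota x)\le C\delta,\qquad x\in X.
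\end{equation}

\subsection{A convex set of metrics}

For a symmetric $2$-tensor $h$ on $M^*$, define in each chart
\[
(\mathcal Lh)_{abcd}=\tfrac12\big(\partial_b\partial_ch_{ad}+\partial_a\partial_dh_{bc}-\partial_a\partial_ch_{bd}-\partial_b\partial_dh_{ac}\big).
\]
Let $\mathcal N(h)$ be the supremum, over all charts and all their points, of
\[
\max\big(r^{-2}|h-I|,\ r^{-1}|\partial h|,\ r^{-2}\dist(\mathcal Lh,\K)\big).
\]
The function $\mathcal N$ is convex.

For $h$ close to $I$, the coordinate components of $\Rm_h$ are $\mathcal Lh+O(|\partial h|^2)$. If $|h-I|\le Cr^2$, passing to an orthonormal frame changes the components of a bounded tensor by $O(r^2)$. Thus Lemma \ref{lem:ricci} and \eqref{eq:gbar} give $\mathcal N(\bar g)\le C$.

\begin{lemma}\label{lem:family}
There is a linear family of smooth symmetric tensors $h_a$, $a\in\R^m$, with $m\le N\delta^{-C}$, that depends only on the charts and on $\delta$ and has the following properties. For $a\in Q=[-2,2]^m$ we have $\|h_a\|_{C^3}\le\delta^{-C}$ in every chart. For some $a^\circ\in Q$, the tensor $g^\circ=h_{a^\circ}$ satisfies $\|g^\circ-\bar g\|_{C^2}\le\delta$ in every chart.
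\end{lemma}

\begin{proof}
By Proposition \ref{prop:atlas}(a), normalized bump functions give a partition of unity $\zeta_j$, supported in $\psi_j(B^n(2r))$, with $|\partial^k\zeta_j|\le Cr^{-k}$ for $k\le3$. Fix $\beta\in C_0^\infty(B^n(1))$ with integral one, and let $0<s<r/2$. Let the parameter $a$ list the entries of symmetric matrices $a_{j,v}$, where $v\in s^4\Z^n\cap B^n(3r)$. Put
\[
h_{a,j}(u)=s^{3n}\sum_va_{j,v}\,\beta\Big(\frac{u-v}s\Big),\qquad h_a=\sum_j\zeta_j\,(\psi_j)_*h_{a,j}.
\]
Let $a^\circ_{j,v}$ be the value of $\psi_j^*\bar g$ at $v$. Then $h_{a^\circ,j}$ is a Riemann sum with step $s^4$ for the convolution of $\psi_j^*\bar g$ with $s^{-n}\beta(\cdot/s)$. By \eqref{eq:gbar}, the convolution and the Riemann sum each introduce an error at most $s\delta^{-C}$ in $C^2(B^n(2r))$. The partition of unity and the changes of charts multiply it by at most $Cr^{-2}$. It remains to take for $s$ a sufficiently large power of $\delta$.
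\end{proof}

Fix $A=A(n)$ such that $\mathcal N(g^\circ)\le A$.

\begin{definition}
A smooth symmetric tensor $h$ is \emph{admissible} if $\mathcal N(h)\le2A$.
\end{definition}

An admissible $h$ is a Riemannian metric that is $(1+Cr^2)$-bi-Lipschitz equivalent to $\Phi_*g_M$. Its Christoffel symbols are $O(r)$ in every chart. By the above formula for the curvature and Proposition \ref{prop:quoted}(a),
\begin{equation}\label{eq:adm}
\dist(\Rm_h,\K)\le Cr^2,\qquad|\Sec_h|\le2\kappa,\qquad\inj(h)\ge20 .
\end{equation}

For admissible $g$ and $h$, let
\[
\Delta(g,h)=\sup\{|d_g(p,q)-d_h(p,q)|:\ d_{\bar g}(p,q)\le1\}.
\]
This quantity satisfies the triangle inequality, and $\Delta(g,h)\le Cr^2$. Dividing a minimizing geodesic into arcs of length at most $\frac12$, we see that for all $p,q\in M^*$
\begin{equation}\label{eq:chain}
|d_g(p,q)-d_h(p,q)|\le\big(1+2\min(d_g(p,q),d_h(p,q))\big)\,\Delta(g,h).
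\end{equation}

\subsection{The error of the linearized distance}

Let $g$ and $h$ be admissible, and put
\[
W(p,q)=\tfrac12\big(d_h(p,q)^2-d_g(p,q)^2\big).
\]
Norms, balls and covariant derivatives refer to $g$ unless another metric is indicated.

\begin{lemma}\label{lem:W}
If $t=d_g(p,q)\le8$, then $|\nabla_q^2W(p,q)|\le C(\kappa t^2+rt+r^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hess} and \eqref{eq:adm}, the $g$-Hessian of $\frac12d_g(p,\cdot)^2$ is $g+O(\kappa t^2)$. Likewise, the $h$-Hessian of $\frac12d_h(p,\cdot)^2$ is $h+O(\kappa t^2)$. The two connections differ by $O(r)$, and the differential of the second function is $O(t)$. So its $g$-Hessian and its $h$-Hessian differ by $O(rt)$. Finally, $|h-g|\le Cr^2$.
\end{proof}

For a unit speed $g$-geodesic $\gamma:[0,T]\to M^*$, let
\[
\ell_\gamma(h)=\frac12\int_0^T\big(1+h(\dot\gamma,\dot\gamma)\big)\,dt .
\]
This is an affine function of $h$.

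\begin{proposition}\label{prop:key}
Let $g,h$ be admissible, and let $\gamma$ be a $g$-geodesic from $p$ to $q$ of length $T\le3$. Then
\[
0\le\ell_\gamma(h)-d_h(p,q)\le C_1(\kappa+r)\Delta(g,h)+C_1r^4,
\]
where $C_1$ depends only on $n$.
\end{proposition}

\begin{proof}
Write $v_g=d_g(p,\cdot)$, $v_h=d_h(p,\cdot)$, $W=W(p,\cdot)$ and $\Delta=\Delta(g,h)$. The $h$-gradient $\nabla^hv_h$ has unit $h$-length. Hence, for $t>0$,
\[
\tfrac12\big(1+h(\dot\gamma,\dot\gamma)\big)-\frac d{dt}v_h(\gamma(t))=\tfrac12|\dot\gamma-\nabla^hv_h|_h^2 .
\]
Integration gives the lower bound.

At $\gamma(t)$ we have $\dot\gamma=\nabla v_g$, $|v_h-t|\le Cr^2t$ and
\[
t\,(dv_h-dv_g)=dW-(v_h-t)\,dv_h .
\]
As $|h-g|\le Cr^2$, it follows that $|\dot\gamma-\nabla^hv_h|_h\le C(|dW|/t+r^2)$. Thus
\begin{equation}\label{eq:energy}
\ell_\gamma(h)-d_h(p,q)\le C\int_0^T\frac{|dW(\gamma(t))|^2}{t^2}\,dt+Cr^4 .
\end{equation}

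Let $t\le r$. Since $dW(p)=0$, Lemma \ref{lem:W} gives $|dW(\gamma(t))|\le Cr^2t$. So this range contributes at most $Cr^5$ to the integral.

Let $r\le t\le T$. On the ball $B(p,2t)$, inequality \eqref{eq:chain} and Lemma \ref{lem:W} give
\[
|W|\le Ct\Delta,\qquad|\nabla^2W|\le Ct(\kappa+r).
\]
We apply Taylor's formula along the geodesics of length $s\le t$ that start at $\gamma(t)$, as in Landau's inequality. This yields
\[
|dW(\gamma(t))|/t\le C\big(\Delta/s+(\kappa+r)s\big).
\]
Take $s=\min(t,\sqrt{\Delta/(\kappa+r)})$, or let $s\to0$ if $\Delta=0$. Then
\[
|dW(\gamma(t))|^2/t^2\le C\big((\kappa+r)\Delta+\Delta^2/t^2\big).
\]
The integral over $[r,T]$ is therefore at most $C((\kappa+r)\Delta+\Delta^2/r)$. Since $\Delta\le Cr^2$, we have $\Delta^2/r\le Cr\Delta$. The claim now follows from \eqref{eq:energy}.
\end{proof}

We now fix $\kappa=\kappa(n)$ so that, for all small $\delta$,
\begin{equation}\label{eq:kappa}
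C_1(\kappa+r)\le\tfrac1{20},\qquad C_1r^4\le\delta .
\end{equation}
From here on, $\rho=\kappa^{-1/2}$ is a constant depending only on $n$.

\subsection{Interpolation between the sample points}

Let $\mathcal P$ be the set of pairs $(x,y)\in X\times X$ with $\tilde d(x,y)\le2$. By Lemmas \ref{lem:ricci} and \ref{lem:family} and by \eqref{eq:f},
\begin{equation}\label{eq:fit}
|d_{g^\circ}(f(x),f(y))-\tilde d(x,y)|\le C\delta,\qquad(x,y)\in\mathcal P .
\end{equation}

\begin{lemma}\label{lem:interp}
For admissible $g$ and $h$,
\[
\Delta(g,h)\le2\max_{(x,y)\in\mathcal P}|d_g(f(x),f(y))-d_h(f(x),f(y))|+C\delta .
\]
\end{lemma}

\begin{proof}
Denote the maximum by $e$. Let $d_{\bar g}(p,q)\le1$ and $t=d_g(p,q)$. If $t\le r$, the two distances between $p$ and $q$ differ by at most $Cr^3=C\delta$. So assume that $t>r$.

The set $f(X)$ is $\sigma$-dense with $\sigma=2\sqrt{\delta\rho}$, and $\sigma/r\to0$ as $\delta\to0$. For every unit vector $\xi\in T_pM^*$, some point of $f(X)$ lies within $\sigma$ of $\exp_p(2\sigma\xi)$. Its preimage under $\exp_p$ has positive scalar product with $\xi$. By the separation theorem, there are points $p_i\in f(X)$ within $3\sigma$ of $p$ and weights $\alpha_i\ge0$ such that
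\[
\sum\alpha_i=1,\qquad\sum\alpha_i\exp_p^{-1}p_i=0 .
\]
Choose points $q_k$ and weights $\beta_k$ for $q$ in the same way.

We apply Taylor's formula to the symmetric function $W$, first in one variable and then in the other. The linear terms cancel, and by Lemma \ref{lem:W} the Hessians involved are $O(t^2)$. Hence
\[
\Big|W(p,q)-\sum_{i,k}\alpha_i\beta_kW(p_i,q_k)\Big|\le C\sigma^2t^2 .
\]
Each pair $(p_i,q_k)$ is the image of a pair in $\mathcal P$, so $|W(p_i,q_k)|\le1.1\,te$. On the other hand, $|W(p,q)|\ge0.9\,t\,|d_g(p,q)-d_h(p,q)|$. As $\sigma^2\le C\delta$ and $t\le2$, the claim follows.
\end{proof}

\section{Determination of the metric tensor}

Let $g$ be admissible. For $(x,y)\in\mathcal P$, let $\gamma_{xy}$ be the minimizing $g$-geodesic from $f(x)$ to $f(y)$. By \eqref{eq:fit}, its length is at most $3$. Define the convex function
\[
\mathcal E_g(h)=\max_{(x,y)\in\mathcal P}|\ell_{\gamma_{xy}}(h)-\tilde d(x,y)| .
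\]

\begin{lemma}\label{lem:step}
There are $C_2,C_3>0$, depending only on $n$, with the following property. Let $g$ be admissible and $\Delta(g,g^\circ)\le\e$. Put $b=\e/20+C_2\delta$ and
\[
F(a)=\max\big(\mathcal N(h_a)/A,\ \mathcal E_g(h_a)/b\big),\qquad a\in Q .
\]
Then $F(a^\circ)\le1$. If $F(a)\le2$, then $h_a$ is admissible and
\[
\Delta(h_a,g^\circ)\le\e/3+C_3\delta .
\]
\end{lemma}

\begin{proof}
Proposition \ref{prop:key}, \eqref{eq:kappa} and \eqref{eq:fit} give $\mathcal E_g(g^\circ)\le b$ for a suitable $C_2$. Hence $F(a^\circ)\le1$.

Let $F(a)\le2$. Then $h=h_a$ is admissible. Put $\e'=\Delta(h,g^\circ)$, so that $\Delta(g,h)\le\e+\e'$. Using Proposition \ref{prop:key} and \eqref{eq:fit} again, we obtain for $(x,y)\in\mathcal P$
\[
|d_h(f(x),f(y))-d_{g^\circ}(f(x),f(y))|\le2b+\frac{\e+\e'}{20}+C\delta\le\frac{3\e+\e'}{20}+C\delta .
\]
Lemma \ref{lem:interp} gives $\e'\le(3\e+\e')/10+C\delta$, which proves the claim.
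\end{proof}

Below, a quantity is called polynomial if it is at most $(N/\delta)^C$.

\begin{lemma}\label{lem:cost}
In Lemma \ref{lem:step}, assume that $g=h_{a'}$ for a given $a'\in Q$. Then a point $a\in Q$ with $F(a)\le2$ can be found in a polynomial number of operations. The same holds for the function $\mathcal N(h_a)/A$ in place of $F$.
\end{lemma}

\begin{proof}
We first check that the ingredients of $F$ can be computed with accuracy $\delta^k$, for any fixed $k$, at polynomial cost.

\emph{Changes of charts.} By \eqref{eq:Phi} and \eqref{eq:factor}, the set of $y\in M^*$ with $t_i(y)>0.9$ and $|z_i(y)|<2.5$ contains $\psi_i(B^n(2r))$ and lies in the $i$-th chart. On this set the coordinates are computed from \eqref{eq:inverse} by a contracting iteration. Their derivatives are given by the chain rule. Thus we can evaluate $h_a$ and its derivatives as linear functions of $a$.

\emph{Geodesics.} Consider tangent vectors of length at most $5$. In the charts, the geodesic vector field of $g$ has $C^1$ norm at most $\delta^{-C}$. So one Euler step of size $\vartheta$ makes an error at most $\vartheta^2\delta^{-C}$. By the curvature bound and the Jacobi equation, the exact geodesic flow is $C$-Lipschitz in the Sasaki metric for bounded times. This metric is comparable to the Euclidean metric of the charts, because the Christoffel symbols are bounded. Transporting the errors of the individual steps by the exact flow, we see that the total error is at most $\vartheta\delta^{-C}$.

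The map $\exp_{f(x)}$ is $C$-bi-Lipschitz on the ball of radius $4$. We try all initial vectors in a fine grid in this ball, and keep one whose endpoint is closest to $f(y)$ in a chart around $f(y)$. This gives $\gamma_{xy}$ and its velocity with the required accuracy. A Riemann sum then gives the coefficients of the affine function $a\mapsto\ell_{\gamma_{xy}}(h_a)$.

\emph{Minimization.} Since $\|h_a\|_{C^3}\le\delta^{-C}$, the supremum in $\mathcal N$ can be replaced by a maximum over a grid of polynomial size. We obtain a convex function $\tilde F$ with $|\tilde F-F|\le\frac14$ on $Q$. It is a maximum of polynomially many norms and distances to $\K$, each composed with a known affine map. Its Lipschitz constant and the diameter of $Q$ are polynomial. The projected subgradient method finds a point where $\tilde F$ is within $\frac14$ of its minimum in $O(1+(\operatorname{Lip}\tilde F\cdot\diam Q)^2)$ steps, see \cite[Section 3.2]{Ne}. At this point $\tilde F\le\frac32$ and $F\le\frac74$.
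\end{proof}

Next we prove Theorems \ref{thm:sparse} and \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Use Lemma \ref{lem:cost} to find an admissible $g_0$ in the family $h_a$. Then $\Delta(g_0,g^\circ)\le\e_0:=1$. Given $g_k$ with $\Delta(g_k,g^\circ)\le\e_k$, Lemmas \ref{lem:step} and \ref{lem:cost} produce an admissible $g_{k+1}$ in the family with
\[
\Delta(g_{k+1},g^\circ)\le\e_{k+1}:=\e_k/3+C_3\delta .
\]
Let $g^*=g_k$ with $k=\lceil\log(1/\delta)\rceil$. Then $\Delta(g^*,g^\circ)\le C\delta$. The metrics $g^\circ$ and $\Phi_*g_M$ are $(1+C\delta)$-bi-Lipschitz equivalent, so \eqref{eq:goal} follows from \eqref{eq:chain} and \eqref{eq:f}.

As $r^2\le C\tau$, the admissibility of $g^*$ gives the bi-Lipschitz bound for $\Phi$ and claim (2). To prove (3), let $l_0=\min(i_0,\pi/\Lambda)$. Then $l_0\le\pi\rho\le C$, and the sectional curvatures of $g_M$ and $g^*$ are bounded in absolute value by $\pi^2/l_0^2+Cr^2$. Proposition \ref{prop:quoted}(a) gives
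\begin{equation}\label{eq:inj}
\inj(g^*)\ge(1-Cr^2)\,l_0 .
\end{equation}

Finally, $M$ contains a minimizing geodesic of length $\rho$, so the density of the sample implies $N\ge c\delta^{-1/2}$. Hence every polynomial quantity is at most $CN^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $d_{GH}(X,M)<\delta$ for some $M\in\M(\K,i_0)$. Then there is a map $\iota:X\to M$ with $2\delta$-dense image that changes distances by at most $2\delta$. Theorem \ref{thm:sparse}, applied with $\tilde d=\min(d_X,\rho)$ and with $2\delta$ in place of $\delta$, gives (1)--(3).

For arbitrary $X$, we run the same procedure with the four tests below. Each test is passed when such an $M$ exists, so the algorithm may give the negative answer as soon as one fails. We show that (1)--(3) hold if all are passed. We use the units of Section \ref{sec:sparse}, with $r=(2\delta)^{1/3}$.

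\emph{Test 1.} Check that $N\ge1/\delta$. This is necessary for a $2\delta$-dense subset of $M$, and it makes all later costs at most $CN^C$.

\emph{Test 2.} Take $R=1000r$ as the unit in Lemma \ref{lem:frame}. For each $p\in X$, find a frame and compute $\hat\varphi$ on the $R$-ball about $p$. Check that, after scaling back, $\hat\varphi$ changes distances by at most $C\delta$ and its image is within Hausdorff distance $C\delta$ of $B^n(R)$. The last condition can be checked on a grid of step $\delta$. If $M$ exists, the test is passed by Lemma \ref{lem:frame}.

If the test is passed, $X$ is $C\delta$-close to $\R^n$ at scale $R$. Proposition \ref{prop:quoted}(b) then provides a $Cr^2$-model for $\min(d_X/r,100)$. It is compact because $X$ is finite. By Proposition \ref{prop:atlas}, $M^*$ is a closed manifold with charts as in (a). Moreover, $f(X)$ is $C\delta$-dense for every metric that is close to $I$ in the charts.

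\emph{Test 3.} Run the iteration for the prescribed number of operations. Check that all geodesic searches succeed and that every minimization ends with $\tilde F\le\frac32$. Then $\mathcal N(g^*)\le2A$, which implies (2).

\emph{Test 4.} Distances in $(M^*,g^*)$ can be computed with error $\delta$ at polynomial cost, as shortest paths in the following graph. Its vertices form a grid of step $s^2$ in each chart. Two vertices are joined if they are within $s$ of each other in a chart, and the edge is measured in the metric at one endpoint. The relative error is $O(s)$ and each component has diameter at most $CN$, so $s=c\delta/N$ is sufficient. Check that the graph is connected and that the inequality in (1) holds.

Let $l=(1-Cr^2)l_0$, where $C$ is at least the constant in \eqref{eq:inj} and is so large that $\Sec_{g^*}\le\pi^2/l^2$. For a $\delta$-dense set of unit initial vectors, check that the endpoints of the geodesic of length $l$ are at distance at least $l-C\delta$. If $M$ exists, this holds by \eqref{eq:inj}.

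If the check is passed, the same inequality holds for all geodesics of length $l$ with a larger $C$, since the geodesic flow is Lipschitz. Suppose that $\inj(g^*)<l$. By Klingenberg's lemma \cite{Pe}, there is a closed geodesic of length $2\inj(g^*)$. Any two of its points are at distance at most $\inj(g^*)$. Hence $\inj(g^*)\ge l-C\delta$ in all cases, which gives (3).
\end{proof}

\appendix
\section{Optimality of the error in the local flatness criterion}

Here we prove Theorem \ref{thm:lower}. Let $r=(\delta/K)^{1/3}$ and
\[
\alpha=\frac\delta{10r}=\frac1{10}K^{1/3}\delta^{2/3}.
\]
Consider the flat torus $\R^n/S\Z^n$ with $S=2D/\sqrt n\ge6i_0$. It has diameter $D$, and we denote its distance by $d_0$.

Let $\Sigma$ be a finite family of straight segments in the torus. An edge of a polygonal path is given the cost $(1-\alpha)$ times its length if it lies in a segment of $\Sigma$. Otherwise its cost is its length. The infimum of the costs is a length metric $d_\Sigma$ with $(1-\alpha)d_0\le d_\Sigma\le d_0$. Let $X_\Sigma$ be the resulting space.

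For $R\le i_0$, an $R$-ball of $X_\Sigma$ lies between the concentric Euclidean balls of radii $R$ and $R/(1-\alpha)$. Relate its points to those points of the smaller Euclidean ball that are within $2\alpha R$ of them. This correspondence has distortion at most $8\alpha R<\delta R/r$. Taking $R=r$ and $R=i_0$, we see that $X_\Sigma\in\mathcal X$ for every $\Sigma$ when $\delta$ is small.

\medskip
\noindent{\bf Case 1: $n=2$.} Let $l=L/10$ and $\cos\vartheta=1-\alpha$. Let $\Sigma$ consist of the sides of the rhombus with vertices $p=(0,0)$, $q=(2l,0)$ and $m_\pm=(l,\pm l\tan\vartheta)$. The projection to the first circle factor is $1$-Lipschitz for $d_\Sigma$. It follows that
\[
d_\Sigma(p,q)=2l,\qquad d_\Sigma(p,m_\pm)=d_\Sigma(q,m_\pm)=l.
\]
Also, $d_\Sigma(m_+,m_-)\ge2l\sin\vartheta\ge2l\sqrt\alpha$.

Suppose that $d_{GH}(X_\Sigma,M)<\e\le\alpha l$. Choose points $p',q',m'_\pm\in M$ whose distances agree with these up to $2\e$, and let $o$ be the midpoint of $p'$ and $q'$. The function
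\[
H=\tfrac12d(p',\cdot)^2+\tfrac12d(q',\cdot)^2
\]
has a critical point at $o$. By \eqref{eq:hess}, we have $\nabla^2H\ge g$ on $B(o,3l)$. Therefore
\[
\tfrac12d(m'_\pm,o)^2\le H(m'_\pm)-H(o)\le(l+2\e)^2-(l-\e)^2\le9l\e .
\]
Thus $2l\sqrt\alpha\le2\sqrt{18l\e}+2\e$, and so $\e\ge c\alpha l$, as required.

\medskip
\noindent{\bf Case 2: $n\ge3$.} We show that there are more spaces $X_\Sigma$ than manifolds can approximate. Let
\[
l=\frac S{10\sqrt n},\qquad s=2nl\sqrt\alpha,\qquad\Gamma=s\Z^{n-1}\cap[0,l]^{n-1}.
\]
Let $\Sigma_0$ be the family of all segments from $(0,y)$ to $(l,y')$ with $y,y'\in\Gamma$. It has at least $c\alpha^{-(n-1)}$ elements.

Let $\Sigma\subset\Sigma_0$, and let $J\in\Sigma_0$ have endpoints $p,q$, direction $\xi$ and length $|J|\in[l,\sqrt n\,l]$. We claim that
\begin{equation}\label{eq:sep}
d_\Sigma(p,q)=(1-\alpha)|J|\ \text{ if }J\in\Sigma,\qquad d_\Sigma(p,q)=|J|\ \text{ if }J\notin\Sigma .
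\end{equation}
The first statement is clear. For the second, suppose that some path from $p$ to $q$ costs less than $|J|$. Its lift to $\R^n$ is too short to meet another copy of the cube $[0,l]^n$.

A segment of $\Sigma_0$ that is not parallel to $J$ makes with $\xi$ an angle whose sine is at least $s/(nl)=2\sqrt\alpha$. So its cosine is at most $1-\alpha$ in absolute value. An edge on such a segment, like an edge with full cost, therefore costs at least the length of its projection to $\xi$. Hence the path meets a segment of $\Sigma$ parallel to $J$. That segment is at distance at least $s/\sqrt n$ from the line through $J$. The cost of the path is then at least
\[
(1-\alpha)\sqrt{|J|^2+4s^2/n}\ge(1-\alpha)\sqrt{1+16\alpha}\,|J|>|J|.
\]
This contradiction proves \eqref{eq:sep}.

Now suppose that for every $\Sigma\subset\Sigma_0$ there is a manifold $M_\Sigma$ with the given bounds such that $d_{GH}(X_\Sigma,M_\Sigma)<\alpha l/10$. Let $\omega=b\sqrt\alpha$ and $\eta=K'\omega^2$, where $b=b(n,K')>0$ is chosen below. We denote by $C'$ constants that may depend on all parameters except $\delta$.

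Let $Y$ consist of the endpoints of the segments in $\Sigma_0$ and of a maximal $\frac\omega{20n}$-separated subset of the flat torus. For small $\delta$, there are maps $\iota_\Sigma:Y\to M_\Sigma$ that change $d_\Sigma$ by at most $\alpha l/5$ and have $\frac\omega{10n}$-dense images. Form the table
\[
\hat d_\Sigma(y,y')=\min\big(\omega^{-1}d_{M_\Sigma}(\iota_\Sigma y,\iota_\Sigma y'),100\big),
\]
with the entries smaller than $100$ rounded down to multiples of $\eta$. Then $M_\Sigma$, with its distances divided by $\omega$, is an $\eta$-model for $\hat d_\Sigma$.

An entry equals $100$ unless $d_0(y,y')\le200\omega$, and there are at most $C'\alpha^{-n/2}$ such pairs. So the number of possible tables is at most
\[
\exp\big(C'\alpha^{-n/2}\log(1/\alpha)\big).
\]
Since $n-1>n/2$, this is less than the number of subsets of $\Sigma_0$ when $\delta$ is small. Thus two families $\Sigma\ne\Sigma'$ have the same table.

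Apply Proposition \ref{prop:atlas}(b) to both models of this table. The two metrics on $M^*$ are within $C\eta$ of each other, and the images of each $y\in Y$ are within $C\eta$ of the same point $f(y)$. Hence, for all $y,y'\in Y$,
\[
|d_{M_\Sigma}(\iota_\Sigma y,\iota_\Sigma y')-d_{M_{\Sigma'}}(\iota_{\Sigma'}y,\iota_{\Sigma'}y')|\le C\eta(D+\omega)\le CK'b^2\alpha l .
\]
Choose $b$ so that the right-hand side is at most $\alpha l/5$. Then $d_\Sigma$ and $d_{\Sigma'}$ differ by at most $3\alpha l/5$ on $Y\times Y$, which contradicts \eqref{eq:sep}.

Therefore some $X_\Sigma$ is at distance at least $\alpha l/10=cDK^{1/3}\delta^{2/3}$ from every manifold with the given bounds. \qed

\end{document}
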